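# A short proof of the complete Riemannian extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pigola and Veronelli proved that every complete Riemannian manifold with boundary is a closed domain in a complete Riemannian manifold without boundary, and that the added piece can be prescribed up to diffeomorphism. We give a one-page proof that uses only textbook facts. Any smooth extension $h$ of the metric becomes complete after adding a single term $du\otimes du$, where $u$ is an arbitrary smooth exhaustion function, cut off near the given manifold.

## 1. Introduction

Manifolds are smooth, Hausdorff and second countable. Boundaries may be noncompact or disconnected. We write $M^\circ=M\setminus\partial M$. A *closed domain* in a manifold $N$ is a closed subset that is an embedded codimension-zero submanifold with boundary.

On a connected Riemannian manifold $(M,g)$ with boundary, let $d_M(x,y)$ be the infimum of the lengths of piecewise smooth curves in $M$ from $x$ to $y$. This distance induces the manifold topology. We call $M$ *complete* if $(M,d_M)$ is a complete metric space. For a manifold without boundary, the classical Hopf–Rinow theorem says that completeness of every component is equivalent to geodesic completeness.

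**Theorem 1** (Pigola–Veronelli, Theorem A of [7] and [8]). *Let $(M,g)$ be a connected $m$-dimensional Riemannian manifold with $\partial M\neq\emptyset$. Let $Q$ be any $m$-manifold whose boundary is diffeomorphic to $\partial M$. Then $M$ is a closed domain in a Riemannian manifold $(N,G)$ without boundary such that $G|_M=g$ and $N\setminus M$ is diffeomorphic to $Q^\circ$. If $(M,g)$ is complete, then $(N,G)$ can be chosen complete.*

Taking $Q=M$ shows that every complete Riemannian manifold with boundary has a geodesically complete extension.

### Previous work

When no part of the metric has to be preserved, making it complete is classical. Nomizu and Ozeki [6] showed that every conformal class contains a complete metric. Gordon [3] showed that $h+df\otimes df$ is complete for every metric $h$ and every smooth proper function $f$. For manifolds with boundary, Frerichs [1, Theorem 2.2] proves that the double of a complete metric is complete, in the special case where the doubled metric is smooth.

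The only proof of the full Theorem 1 that I know of is the one in [7], repeated in the arXiv version of [8]. After gluing $Q$ to $M$ and extending the metric, it has four stages.

1. It proves a divergent-path version of the Hopf–Rinow theorem for length spaces, and a lemma comparing rectifiable curves in $M$ and in the extension.
2. It enlarges $M$ by a collar of variable width to a smooth domain $P$. A Lipschitz reflection $P\to M$ shows that $P$ is complete.
3. It covers the complement of $P$ by two families of shells, attaches a distance constant or a distortion constant to each component, and proves these constants positive. It then assembles a conformal factor from infinitely many bump functions.
4. It checks completeness in three cases. The hard case is a curve that enters and leaves $P$ infinitely often. All its excursions are replaced by curves in $P$, and the limit curve is shown to be divergent and of finite length.

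### What is new

We deduce Theorem 1 from the following relative form of Gordon's theorem.

**Theorem 2.** *Let $(N,h)$ be a Riemannian manifold without boundary. Let $M\subset N$ be a connected closed domain such that $(M,h|_M)$ is complete. Then there is a smooth function $u\colon N\to\mathbb R$, vanishing on a neighbourhood of $M$, such that*
$$G=h+du\otimes du$$
*is geodesically complete.*

The contribution is this form of the extension and its short proof. The function $u$ equals an exhaustion function outside a thin neighbourhood $U$ of $M$, and it is bounded along every curve of finite $G$-length. So a divergent curve of finite length eventually stays in $U$. This one observation replaces stages 3 and 4, and the hard case never arises.

The neighbourhood $U$ is defined by two open conditions and needs no regularity. We only measure lengths of piecewise smooth curves, so stage 1 is not needed either.

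Two ideas are borrowed. The term $du\otimes du$ is Gordon's. Projecting a thin neighbourhood back onto $M$ is the idea of stage 2 of Pigola and Veronelli. No result of either paper is used. Metrics of Gordon's form built from cut-off functions also appear in Goodman's work [2], for the different purpose of keeping minimizing geodesics of a complete manifold away from an obstacle.

### Standard facts used

Besides partitions of unity and the facts recalled above, we use the following.

**(F1) Gluing** [4, Theorem 9.29]. If $M$ and $Q$ are $m$-manifolds with diffeomorphic nonempty boundaries, there is an $m$-manifold $N$ without boundary containing copies of $M$ and $Q$ as closed domains, with $M\cup Q=N$ and $M\cap Q=\partial M=\partial Q$.

**(F2) Exhaustion functions** [4, Proposition 2.28]. Every manifold carries a smooth function $f$ whose sublevel sets $\{f\le c\}$ are all compact.

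**(F3) Tubular neighbourhoods** [5, Theorem 5.25]. Let $S$ be an embedded submanifold of a Riemannian manifold, both without boundary. The normal exponential map is a diffeomorphism from a neighbourhood of the zero section onto an open set $T\supset S$. The bundle projection therefore gives a smooth map $p\colon T\to S$. For $x\in S$ we have $p(x)=x$, and $dp_x$ is the orthogonal projection onto $T_xS$.

**(F4) Escape of geodesics.** In a Riemannian manifold without boundary, let $\gamma$ be a unit-speed geodesic on $[0,\ell)$, with $\ell<\infty$, that cannot be extended past $\ell$. Then for every compact set $K$ we have $\gamma(t)\notin K$ for all $t$ near $\ell$. Indeed, the unit vectors based in $K$ form a compact set, so their geodesics all exist for a common time $\varepsilon>0$. Hence $\gamma(t)\notin K$ for $t>\ell-\varepsilon$.

## 2. Proof of Theorem 2

**The metric.** Take any exhaustion function $f$ on $N$, as in (F2). Let $p\colon T\to\partial M$ be the projection given by (F3) for the metric $h$. Put
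$$
W=\bigl\{x\in T:\ \|dp_x\|<2\ \text{ and }\ f(p(x))>f(x)-1\bigr\},
$$
where the operator norm is taken with respect to $h$. Both conditions are open and hold on $\partial M$. Hence $W$ is an open set containing $\partial M$, and $U=M^\circ\cup W$ is an open set containing $M$.

Let $\{\chi,1-\chi\}$ be a smooth partition of unity subordinate to the open cover $\{N\setminus M,\ U\}$ of $N$. Define
$$
u=\chi f,\qquad G=h+du\otimes du .
$$
Then $u=0$ near $M$, and $u=f$ outside $U$.

**An incomplete geodesic eventually stays in $U$.** Suppose that $G$ is not geodesically complete. Then some unit-speed $G$-geodesic $\gamma\colon[0,\ell)\to N$, with $\ell<\infty$, cannot be extended past $\ell$. By (F4), $f(\gamma(t))\to\infty$ as $t\to\ell$. Unit speed means
$$
|\gamma'|_h^2+\bigl((u\circ\gamma)'\bigr)^2=1 .
$$
So $|\gamma'|_h\le 1$, and $u\circ\gamma$ is bounded on $[0,\ell)$. For $t$ near $\ell$ we therefore have $u(\gamma(t))\ne f(\gamma(t))$, which forces $\gamma(t)\in U$. After discarding an initial segment, we may assume that $\gamma$ lies in $U$.

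**Projecting it to $M$.** Define $\sigma\colon[0,\ell)\to M$ by
$$
\sigma(t)=
\begin{cases}
\gamma(t) & \text{if }\gamma(t)\in M,\\
p(\gamma(t)) & \text{if }\gamma(t)\in W\setminus M^\circ .
\end{cases}
$$
The two cases cover $U$, and they agree on their overlap $\partial M$. By the second condition defining $W$,
$$
f(\sigma(t))>f(\gamma(t))-1\longrightarrow\infty\qquad\text{as }t\to\ell. \tag{1}
$$
We claim that
$$
d_M(\sigma(a),\sigma(b))\le 2(b-a)\qquad\text{for }0\le a<b<\ell. \tag{2}
$$
This is immediate for two types of interval $[a,b]$.

* **Type I:** $\gamma([a,b])\subset M$. Then $\gamma$ joins $\sigma(a)$ to $\sigma(b)$ inside $M$, with speed at most $1$.
* **Type II:** $\gamma([a,b])\subset W$ and $\gamma(a),\gamma(b)\notin M^\circ$. Then the smooth curve $p\circ\gamma$ joins $\sigma(a)$ to $\sigma(b)$ inside $\partial M$. Its speed is at most $2$, by the first condition defining $W$.

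By the triangle inequality, it suffices to cut an arbitrary $[a,b]$ into finitely many intervals of these types. By the Lebesgue number lemma, we can cut it into finitely many closed intervals, each mapped by $\gamma$ into $M^\circ$ or into $W$. Those mapped into $M^\circ$ are of type I. Cut each remaining interval at the first and at the last time that $\gamma$ lies in the closed set $N\setminus M^\circ$, and discard pieces of length zero. The middle piece is of type II. The outer pieces are of type I, because $M$ is closed. This proves (2).

Since $(M,d_M)$ is complete, (2) implies that $\sigma(t)$ converges to a point of $M$ as $t\to\ell$. Then $f(\sigma(t))$ has a finite limit, contradicting (1). $\qquad\blacksquare$

## 3. Proof of Theorem 1

Let $N=M\cup Q$ be given by (F1). Then $\partial N=\emptyset$, $M$ is a closed domain in $N$, and $N\setminus M=Q^\circ$.

We extend $g$ in the usual way. Every point $x\in N$ has an open neighbourhood $V$ carrying a Riemannian metric that equals $g$ on $V\cap M$:

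* If $x\in M^\circ$, take $g$ on $M^\circ$.
* If $x\notin M$, take any metric on $N\setminus M$.
* If $x\in\partial M$, extend the coefficients $g_{ij}=g_{ji}$ smoothly across the boundary in a chart. Then shrink the chart so that the matrix remains positive definite.

Patching these metrics with a partition of unity gives a Riemannian metric $h$ on $N$ with $h|_M=g$. This proves the first assertion, with $G=h$.

If $(M,g)$ is complete, take instead the complete metric $G=h+du\otimes du$ of Theorem 2. Since $u$ vanishes near $M$, we still have $G|_M=g$. $\qquad\blacksquare$

## 4. Two remarks

**The conformal version.** The construction in [7] produces a complete metric conformal to the initial extension $h$. This also follows from Theorem 2. By the Cauchy–Schwarz inequality,
$$
\bigl(1+|du|_h^2\bigr)\,h\ \ge\ h+du\otimes du .
$$
A Riemannian metric that dominates a complete one is complete. So the left-hand side is a complete metric that is conformal to $h$ and equal to $h$ near $M$.

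**No smoothing is hidden in the choice of $f$.** The function $f$ is unrelated to the metric, and no bound on $df$ or $d\chi$ is used. In particular, we do not need a smooth exhaustion function with bounded gradient on $M$, whose existence is deduced in [7] from Theorem 1. The completeness of $M$ is used exactly once, in the last paragraph of Section 2, directly through its definition.
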